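# Special Lagrangians with isolated singularities: a Kuranishi model with varying tangent cones, and Joyce's genericity conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joyce described the moduli space of special Lagrangians that converge at a polynomial rate to fixed cones. We give a finite-dimensional model for the moduli space of all special Lagrangians whose tangent cones have multiplicity one and smooth link. The cones may vary, they may be non-integrable, and no rate of convergence is assumed. We prove Joyce's conjecture that his moduli spaces are smooth for a generic smooth Kähler form in a given class. We also prove a genericity theorem that holds for all cones simultaneously.

## 1. Introduction

Fix a compact complex manifold $(M,J)$ of dimension $m\ge3$, a nowhere vanishing holomorphic $m$-form $\Omega$, and a Kähler class. Let $\mathcal K$ be the set of Kähler forms in this class, with the $C^\infty$ topology. It is a Baire space, and *generic* means outside a meagre subset.

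For $\omega\in\mathcal K$ define $\psi>0$ by
$$\psi^{2m}\omega^m/m!=(-1)^{m(m-1)/2}(i/2)^m\,\Omega\wedge\bar\Omega .$$
Then $\operatorname{Re}\Omega$ is a calibration for $\psi^2$ times the Kähler metric. An *SL cycle* is an integral cycle that it calibrates. We write $\omega_0,\Omega_0$ for the standard forms on $\mathbb C^m$.

A *regular cone* is a special Lagrangian cone $C\subset\mathbb C^m$, other than a plane, whose link $\Sigma$ is smooth, compact and embedded. The link may be disconnected. With $\Delta_\Sigma\ge0$, and counting multiplicities, put
$$E(C)=\ker(\Delta_\Sigma-2m),\qquad \operatorname{ind}(C)=\#\{\text{eigenvalues of }\Delta_\Sigma\text{ in }(0,2m)\}-2m .$$
So $\operatorname{ind}(C)\ge0$ is Haskins' Legendrian index [H] minus $2m$. If $G_C\subset SU(m)$ is the stabiliser of $C$, then Joyce's stability index is
$$\operatorname{s-ind}(C)=\operatorname{ind}(C)+\dim E(C)-\dim (SU(m)/G_C)\ \ge\ \operatorname{ind}(C).$$
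For an SL cycle $X$ with finite singular set and regular part $X'$, let $I(X)$ be the image of $H^1_c(X';\mathbb R)$ in $H^1(X';\mathbb R)$.

### 1.1 Previous results

McLean [M] proved that smooth compact special Lagrangians are unobstructed. Joyce [J2] treated those with *conical singularities*, which converge at a polynomial rate to regular cones $C_1,\dots,C_n$. His main theorem [J2, Thm 6.10] concerns the moduli space $\mathcal M_X$ of such submanifolds with the *same* cones. It says that $\mathcal M_X$ is locally the zero set of a smooth map from $I(X)$ to a space of dimension $\sum\operatorname{s-ind}(C_i)$. An extension to smooth families of cones is outlined in [J2, §8.3], and Pacini [P] added asymptotically conical ends.

This theory omits some isolated singularities. Chen and Lien [CL] showed that the Harvey–Lawson cones in $\mathbb C^8$ and $\mathbb C^9$ are non-integrable. They also constructed special Lagrangian germs converging to these cones only logarithmically.

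Joyce calls $X$ *transverse* if the derivative of his map at $0$ is onto. He proved that generic small perturbations of $\omega$ make the moduli space smooth near a given compact subset [J2, Cor. 9.4]. He conjectured that all of it is smooth for generic $\omega\in\mathcal K$ [J2, Conj. 9.5], and indeed that every point is transverse [J3, Conj. 5.6]. To my knowledge this has remained open.

There are related results in other settings. Bera [B] proved generic transversality for conically singular associatives with stratified families of cones. Carlotto, Li and Wang [CLW1, CLW2] study generic index bounds, local moduli and persistence for minimal submanifolds with the singularities considered here. Their genericity theorem is in the space of all Riemannian metrics, so it does not give one in $\mathcal K$.

### 1.2 New results

Let $\mathcal M(\omega)$ be the set of SL cycles with connected support and finite, nonempty singular set, such that each singular point has a regular cone of multiplicity one as a tangent cone. Put $\mathcal U=\{(\omega,X):X\in\mathcal M(\omega)\}$.

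We say $(\omega_j,X_j)\to(\omega,X)$ in $\mathcal U$ if $\omega_j\to\omega$, if $X_j\to X$ as currents, and if for large $j$ the singular points of $X_j$ correspond bijectively to those of $X$, converge to them, and have the same densities.

For $\hat X$ near $X$ in $\mathcal M(\omega)$, the *flux* is the class in $H^1(X';\mathbb R)$ that assigns to a loop in $X'$ the symplectic area of a thin cylinder joining it to a loop in $\hat X'$.

We call a map $f(\hat\omega,y)$, with $\hat\omega\in\mathcal K$, of *class $C^k$* if the following holds for each finite-dimensional $S\subset C^\infty(M)$. The map $f(\hat\omega+dd^c\varphi,y)$ has derivatives up to order $k$ in $(\varphi,y)$, $\varphi\in S$, and these are jointly continuous in $(\hat\omega,\varphi,y)$. The implicit function theorem holds in this class, with $\hat\omega$ as a continuous parameter.

**Theorem A.** *Each regular cone $C$ has an associated locally compact set $W(C)\subset E(C)$ with the following property. Let $X\in\mathcal M(\omega)$ have tangent cones $C_1,\dots,C_n$, and let $1\le k<\infty$. Put $E=\bigoplus E(C_i)$ and $W=\prod W(C_i)$. There are neighbourhoods $\mathcal V$ of $\omega$ in $\mathcal K$ and $U$ of $0$ in $I(X)$, a vector space $O$, and $C^k$ maps*
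$$\Phi:\mathcal V\times U\to O,\qquad g:\mathcal V\times U\to E,\qquad \dim O=\sum_i\operatorname{ind}(C_i),$$
*such that:*

(a) *The set $\{(\hat\omega,\beta):\Phi=0,\ g\in W\}$ is homeomorphic over $\mathcal K$ to an open neighbourhood of $(\omega,X)$ in $\mathcal U$, with $(\omega,0)\mapsto(\omega,X)$. For fixed $\hat\omega$, differences of the coordinate $\beta$ are fluxes.*

(b) *For some finite-dimensional $S\subset C^\infty(M)$, the derivative $\partial_\varphi(\Phi,g):S\to O\times E$ is onto everywhere.*

(c) *If every $C_i$ is integrable, we may take $k=\infty$ and omit the condition $g\in W$.*

Here $C$ is *integrable* if it lies in a smooth family of regular cones whose tangent space at $C$ is all of $E(C)$.

For rigid cones, $\operatorname{ind}=\operatorname{s-ind}$ and (c) is Joyce's description. In general, his extra $\sum(\operatorname{s-ind}-\operatorname{ind})(C_i)$ equations are replaced by the condition $g\in W$, where $W$ depends only on the cones. For the Harvey–Lawson cone in $\mathbb C^9$, [J2, Table 1] gives $\operatorname{s-ind}=240$ and $\operatorname{ind}=72$.

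**Theorem B (Joyce's conjecture).** *Fix regular cones $C_1,\dots,C_n$. For generic $\omega\in\mathcal K$, every compact special Lagrangian $X$ with conical singularities modelled on $C_1,\dots,C_n$ is transverse. Hence every moduli space $\mathcal M_X$ with these cones is a smooth manifold of dimension $\dim I(X)-\sum\operatorname{s-ind}(C_i)$.*

Cones occur in uncountable families, so one cannot intersect the generic sets of Theorem B over all cones. Joyce points this out in [J2, §9]. The next theorem does hold for all cones at once. Put
$$d(X)=\dim I(X)-\sum_i\operatorname{ind}(C_i).$$

**Theorem C.** *For generic $\omega\in\mathcal K$, every $X\in\mathcal M(\omega)$ satisfies the following.*

(a) *$d(X)\ge0$. In particular $\sum\operatorname{ind}(C_i)\le b^1(X)$.*

(b) *For each finite $k$, the flux embeds a neighbourhood of $X$ in $\mathcal M(\omega)$ into a $d(X)$-dimensional $C^k$ submanifold of $I(X)$. So $X$ is isolated if $d(X)=0$.*

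(c) *If the cones of $X$ are integrable, then $\mathcal M(\omega)$ is a smooth manifold of dimension $d(X)$ near $X$.*

As in Joyce's conjecture, the metrics are not required to be Ricci-flat.

**Method.** Allowing the cones to vary forces us to use potentials of size exactly $r^2$, and at this weight the linearised operator is not Fredholm. We split such a potential into an exact solution in flat space and a faster-decaying remainder. The flat solution is treated as a parameter, and a centre manifold argument makes that parameter finite-dimensional.

The last step uses the cut-off technique of [VG], and is inspired by the treatment of cylindrical-end instantons in [MMR]. The linear theory and the perturbations of $\omega$ follow [J2, §§6, 9].

## 2. Model ends

### 2.1 Two theorems of Simon

We use Allard's regularity theorem and the following two results.

**(S1)** A closed minimal submanifold of the round sphere that is sufficiently $C^{2,\alpha}$-close to a given one has the same volume. This is immediate from the Łojasiewicz–Simon inequality [S, Thm 3].

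**(S2)** Let $V_j\to V$ be integral varifolds, stationary for smoothly converging metrics. Suppose $V$ has at $x$ a tangent cone $C'$ of multiplicity one with smooth link. Suppose $x_j\to x$ and the densities satisfy $\Theta(V_j,x_j)\ge\Theta(V,x)$. Then for every sequence $\rho_j\to0$, the rescalings $\rho_j^{-1}(V_j-x_j)$ converge to $C'$, smoothly and with multiplicity one away from $0$.

Statement (S2) is the sequential form of the quantitative version of Simon's uniqueness theorem; see [S], [Ed, Thm 6.3] and, in all codimensions, [CLW1, App. C]. That version says that a varifold close to $C'$ at one scale stays close to it for as long as its density ratios stay close to the density of $C'$. Under our hypotheses, monotonicity gives this at all small scales.

By (S1) and separability, regular cones have only countably many densities. For each finite list of densities, the corresponding part of $\mathcal U$ is open. It is a separable metric space, using the flat distance on cycles and the Hausdorff distance on the sets $\{(x_i,\Theta(X,x_i))\}\subset M\times\mathbb R$. Hence **$\mathcal U$ is second countable.**

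### 2.2 Graphs over a cone

Let $C$ be a regular cone. Identify $C\cap\{0<r\le1\}$ with $Z=\Sigma\times[0,\infty)$ by $r=e^{-t}$. Fix $\ell=m+4$. For $\nu=0,1,\dots$ let $|v|_\nu$ be the Sobolev $H^\ell$ norm on $\Sigma\times[\nu,\nu+2]$. Define Banach spaces $B$ and $H_\gamma$ by
$$\|v\|_B=\sup_\nu|v|_\nu,\qquad \|v\|_\gamma^2=\sum_\nu e^{2\gamma\nu}|v|_\nu^2 .$$
Thus $H_\gamma\subset B\subset H_{-\gamma}$ for $\gamma>0$. Primes denote the same norms and spaces with $\ell-2$ in place of $\ell$.

Since $H^{\ell-2}$ is an algebra, an operator $A(v)=a(\sigma,e^{-t},j^2v)$ with $a$ smooth is a smooth map from a small ball of $B$ to $B'$. On that ball,
$$|D^jA(v)(v_1,\dots,v_j)|'_\nu\le c_j\,|v_1|_\nu\cdots|v_j|_\nu. \tag{2.1}$$

Let $\mathcal L_C$ be a dilation-equivariant Lagrangian neighbourhood of $C\setminus\{0\}$ [J2, Thm 4.6]. For small $v\in B$, the map $\Gamma(v)=\mathcal L_C\circ d(r^2v)$ is a Lagrangian embedding of $Z$. Define $N$ by
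$$\Gamma(v)^*\operatorname{Im}\Omega_0=N(v)\operatorname{vol}_C .$$
By equivariance, $N(v)$ is a smooth function of $(\sigma,j^2v)$, with $N(0)=0$. By [J2, Prop. 2.10], $DN(0)=\pm L$, where
$$L=\partial_t^2-(m+2)\partial_t+2m-\Delta_\Sigma .$$
More generally, if $\Omega'$ is a smooth complex $m$-form with $\Omega'|_0=c\,\Omega_0$ and $c>0$, then
$$\Gamma(v)^*\operatorname{Im}\Omega'=\big(cN(v)+e^{-t}a(\sigma,e^{-t},j^2v)\big)\operatorname{vol}_C. \tag{2.2}$$
Here $a$ is smooth and depends linearly and continuously on $\Omega'-c\,\Omega_0$.

**Lemma 2.1.** *In (S2), let the ambient space be a ball in $\mathbb C^m$, let $x_j=x=0$, and let $V_j,V$ be Lagrangian for $\omega_0$.*

(a) *If $C'=C$, then $V=\Gamma(v)$ near $0$, where $v$ and all its derivatives tend to $0$ as $t\to\infty$.*

(b) *Suppose $V=\Gamma(v)$ near $0$ with $v\in B$ small. Then for large $j$ we have $V_j=\Gamma(v_j)$ on a fixed neighbourhood of $0$, and $v_j-v\to0$ there uniformly with all $(\sigma,t)$-derivatives.*

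*Proof.* For (b), apply Allard's theorem at scales bounded below, and (S2) at scales tending to zero. They show that $V_j$ is the graph of a closed 1-form $\alpha_j$ with $r^{s-1}|\nabla^s(\alpha_j-d(r^2v))|\to0$ uniformly, for every $s$. Since $|\alpha_j|=O(r)$, the function $r^2v_j=\int_0^r\alpha_j(\partial_r)\,dr$ is a primitive with the required estimates. Part (a) follows in the same way from (S2) with $V_j=V$. ∎

Let $\Pi_0$ be the projection onto $E(C)$, and $\Pi_+$ the projection onto the eigenspaces with eigenvalue greater than $2m$. Put
$$\operatorname{ev}v=\Pi_0v|_{t=0},\qquad bv=\Pi_+\partial_tv|_{t=0}\in Y:=\Pi_+H^{\ell-3/2}(\Sigma).$$
If $\Delta_\Sigma\phi=\lambda\phi$, then $L(e^{-st}\phi)=0$ exactly when $s^2+(m+2)s+2m=\lambda$. Choose $\delta\in(0,\frac12)$ so that no such root $s$ has $0<|s|\le2\delta$.

**Lemma 2.2.** *For $0<\gamma\le\delta$ the following maps are isomorphisms:*
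$$(L,b):H_\gamma\to H'_\gamma\times Y,\qquad (L,b,\operatorname{ev}):H_{-\gamma}\to H'_{-\gamma}\times Y\times E(C).$$

*Proof.* The weights $\pm\gamma$ are not roots, so $L$ is invertible at these weights on the full cylinder [LM]. By extension and restriction, it is onto on $Z$.

For each $\lambda$ the smaller root is at most $-m$, and the larger root $s_\lambda$ has the sign of $\lambda-2m$. So the kernel in $H_\gamma$ consists of the sums $\sum_{\lambda>2m}e^{-s_\lambda t}\phi_\lambda$ with $\sum\phi_\lambda\in\Pi_+H^{\ell-1/2}(\Sigma)$. Since $s_\lambda\sim\sqrt\lambda$, the map $b$ takes this kernel isomorphically to $Y$. The kernel in $H_{-\gamma}$ is larger by the $t$-independent functions in $E(C)$. ∎

Choose $\varepsilon>0$ so small that Lemma 2.2 remains true for $\gamma\in\{\delta/2,\delta\}$ when $L$ is replaced by any operator
$$\int_0^1DN\big(w_1+\tau(w_2-w_1)\big)\,d\tau,\qquad \|w_1\|_B,\|w_2\|_B\le\varepsilon. \tag{2.3}$$
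Define the set of *model ends*, with the topology of $B$, and its image in $E(C)$:
$$\mathcal W(C)=\{w\in B:\|w\|_B<\varepsilon,\ N(w)=0,\ bw=0\},\qquad W(C)=\operatorname{ev}\mathcal W(C).$$
All regular cones near $C$ occur in $\mathcal W(C)$, as $t$-independent functions.

By interior elliptic estimates, the tangent cone of a model end at $0$ is $\Gamma(c)$ with $c$ independent of $t$ and $\|c\|_B\le\varepsilon$. Shrinking $\varepsilon$ and using (S1), we may assume that every model end has the same density at $0$ as $C$.

**Lemma 2.3.**

(a) *Two model ends whose difference lies in $H_\delta$ are equal.*

(b) *Suppose $(v,N(v))$ is sufficiently small in $B\times H'_\delta$. Then $v=w+u$ for a unique $(w,u)\in\mathcal W(C)\times H_\delta$, which depends continuously on $(v,N(v))$.*

(c) *The map $\operatorname{ev}:\mathcal W(C)\to W(C)$ is a homeomorphism, and $W(C)$ is locally compact.*

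*Proof.* The difference of two model ends is annihilated by $b$ and by the operator (2.3). This gives (a), and also
$$\|w_1-w_2\|_{-\delta}\le c\,|\operatorname{ev}w_1-\operatorname{ev}w_2|. \tag{2.4}$$

For (b), consider
$$(v,h,u)\mapsto\big(N(v)-N(v-u)-h,\ bu-bv\big).$$
We have $N(v)-N(v-u)=\int_0^1DN(v-\tau u)u\,d\tau$. So by (2.1) this is a smooth map $B\times H'_\delta\times H_\delta\to H'_\delta\times Y$ near $0$. Its $u$-derivative at $0$ is invertible by Lemma 2.2. Solve for $u=u(v,h)$, put $h=N(v)$, and set $w=v-u$. Uniqueness is (a).

For (c), the map is injective by (2.4). If $\operatorname{ev}w_j\to\operatorname{ev}w$, then $w_j\to w$ on compact sets by (2.4). The densities agree, so $w_j\to w$ in $B$ by Lemma 2.1(b).

Finally, for $\varepsilon'<\varepsilon$ the set $\{w\in\mathcal W(C):\|w\|_B\le\varepsilon'\}$ is closed in $H_{-\delta}$. By (2.4) its image in $E(C)$ is closed. The image is also bounded, hence compact. ∎

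By (c), decreasing $\delta$ and $\varepsilon$ only replaces $W(C)$ by a relatively open neighbourhood of $0$. So we may use common values of $\delta,\varepsilon$ for finitely many cones.

### 2.3 Smooth approximate parametrisations

The inverse of $\operatorname{ev}$ is defined only on $W(C)$, and we know only that it is continuous. The next lemma approximates it by smooth maps whose derivatives are controlled in weaker norms.

**Lemma 2.4.** *Let $w^0\in\mathcal W(C)$ satisfy $|w^0|_\nu\to0$, and put $e^0=\operatorname{ev}w^0$. Let $k\ge1$, $\eta=\delta/(2k+2)$ and $\rho>0$. There are smooth maps $w_T:E(C)\to B$, for $T\in\mathbb N$, such that:*

(i) *$\|w_T(e)-w^0\|_B<\rho$ and $w_T(e^0)=w^0$.*

(ii) *For $1\le j\le k+1$, the norms $\|D^jw_T(e)\|_{-j\eta}$ are bounded independently of $T$ and $e$.*

(iii) *As $T\to\infty$, $w_T(e)$ converges in $H_{-\eta}$, uniformly in $e$. For $e\in W(C)$ near $e^0$, the limit is $\operatorname{ev}^{-1}(e)$.*

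(iv) *$Dw_T(e^0)\dot e\to\dot w$ in $H_{-\eta}$, where $DN(w^0)\dot w=0$, $b\dot w=0$ and $\operatorname{ev}\dot w=\dot e$.*

*Proof.* The operator $A=(DN(w^0),b,\operatorname{ev})$ is invertible on $H_{-\delta}$. We first check that it is invertible on $H_{-\gamma}$ for all $0<\gamma\le\delta$. Outside a compact set, $DN(w^0)$ agrees with an operator $L'$ so close to $\pm L$ that $(L',b,\operatorname{ev})$ is invertible at both weights. If $z\in H_{-\delta}$ and $DN(w^0)z\in H'_{-\gamma}$, then $L'z\in H'_{-\gamma}$. Hence $z\in H_{-\gamma}$, which proves the claim.

Choose a partition of unity $\theta_\nu(t)$ on $[0,\infty)$, with $\operatorname{supp}\theta_\nu\subset[\nu,\nu+2]$ and uniformly bounded derivatives. Choose a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. For small $\varrho>0$ and $T\le\infty$ put
$$S_Tz=\sum_{\nu\le T}\theta_\nu\,\chi(|z|_\nu^2/\varrho^2)\,z,\qquad Q(z)=N(w^0+z)-DN(w^0)z .$$
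Then $\|S_Tz\|_B\le c\varrho$ for all $z$, and $S_\infty z=z$ if $\|z\|_B\le\varrho$. The norms $|\cdot|_\nu$ are Hilbert norms, so each summand is smooth, and
$$|D^jS_T(z)(z_1,\dots,z_j)|_\nu\le c_j\varrho^{1-j}\prod_{a=1}^j\max_{|\nu'-\nu|\le1}|z_a|_{\nu'}. \tag{2.5}$$

Since $DQ(0)=0$, the map $Q\circ S_T:H_{-\gamma}\to H'_{-\gamma}$ is globally Lipschitz with constant $O(\varrho)$. Fix $\varrho$ so small that $c\varrho<\rho$ and
$$z\mapsto A^{-1}\big(-Q(S_Tz),\,0,\,e-e^0\big) \tag{2.6}$$
has Lipschitz constant at most $\frac12$ on $H_{-j\eta}$ for $1\le j\le k+1$. Let $z_T(e)$ be its fixed point, and put $w_T=w^0+S_Tz_T$. This gives (i).

For finite $T$, the map $S_T$ involves only a compact part of $Z$. So $z_T$ is smooth into $H_{-\eta}$, and $w_T$ is smooth into $B$.

Differentiate the fixed point equation $j$ times. The term containing $D^jz_T$ on the right has at most half the $H_{-j\eta}$ norm of $D^jz_T$. The other terms coming from $Q\circ S_T$ are multilinear in lower derivatives $D^az_T$, whose orders add up to $j$. By (2.1), (2.5) and induction, they are bounded in $H_{-j\eta}$ uniformly in $T$ and $e$. So $D^jz_T$ is uniformly bounded in $H_{-j\eta}$, and (2.5) gives (ii).

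For every $z$, the differences $S_Tz-S_\infty z$ and $Q(S_Tz)-Q(S_\infty z)$ are supported in $t\ge T$. They are uniformly bounded in $B$ and $B'$ respectively. Hence $\|w_T-w_\infty\|_{-\eta}=O(e^{-\eta T})$. If $w\in\mathcal W(C)$ and $\|w-w^0\|_B\le\varrho$, then $w-w^0$ is the fixed point for $T=\infty$ and $e=\operatorname{ev}w$. With Lemma 2.3(c), this gives (iii).

Finally, $Dw_T(e^0)\dot e=\sum_{\nu\le T}\theta_\nu A^{-1}(0,0,\dot e)$, which gives (iv). ∎

## 3. Proof of Theorem A

Fix $(\omega,X)\in\mathcal U$, with singular points $x_1,\dots,x_n$. A real isomorphism $\upsilon:\mathbb C^m\to T_xM$ is *adapted* to $\omega$ if $\upsilon^*\omega=\omega_0$ and $\upsilon^*\Omega\in\mathbb R_{>0}\,\Omega_0$. Choose Darboux charts $\Upsilon_i$ centred at $x_i$ with $\upsilon_i=d\Upsilon_i|_0$ adapted. Let $C_i$ be the tangent cones in these charts. From now on, $B$ and $\mathcal W$ denote the products of the corresponding objects over $i$.

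### Step 1. Coordinates near $X$

Replacing $(\omega,\Omega,\Upsilon_i(z))$ by $(R^{-2}\omega,R^{-m}\Omega,\Upsilon_i(Rz))$ does not change the SL cycles. Take $R$ small. By Lemma 2.1(a), $X$ equals $\Upsilon_i\Gamma(v_i^0)$ near $x_i$, where $v^0_i$ is as small as we like in $B$ and tends to $0$ at infinity. By (2.2), $N(v_i^0)$ is as small as we like in $H'_\delta$. Lemma 2.3(b) gives
$$v^0=w^0+u^0,\qquad w^0\in\mathcal W,\quad u^0\in H_\delta,\quad |w^0|_\nu\to0 .$$

Use $\Upsilon_i\Gamma(v_i^0)$ to identify the ends of $X'$ with the half-cylinders $Z_i$. Extend $r$ to a positive function on $X'$. Define $H_\gamma(X')$ and $H'_\gamma(X')$ using the above norms on the ends and ordinary Sobolev norms on the compact core.

Over $Z_i$ define a Lagrangian neighbourhood by
$$\mathcal L_X(\xi)=\Upsilon_i\mathcal L_{C_i}\big(d(r^2v_i^0)+\xi\big).$$
Extend it over the core by Weinstein's theorem, as in [J1, Thm 4.6]. This extension takes place over a compact set and uses no decay rate.

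Represent $I=I(X)$ by closed 1-forms supported in the core. Choose a space $K$ of smooth functions on $X'$ that are locally constant on the ends. We require that restriction map $K$ isomorphically onto a complement of $H^0(X')$ in $\bigoplus H^0(\Sigma_i)$. As $X$ is connected and singular, every component of $X'$ has an end. So
$$\dim K=\sum_i b^0(\Sigma_i)-b^0(X').$$

Let $\zeta$ be a cut-off function on the ends, equal to $0$ near $t=0$ and to $1$ for $t\ge1$. For $y=(\beta,\kappa,u,w)\in I\times K\times H_\delta(X')\times B$ near $(0,0,0,w^0)$, put
$$\alpha(y)=\beta+d\kappa+d\big(r^2(u+\zeta(w-w^0))\big),\qquad \iota_y=\mathcal L_X\circ\alpha(y).$$
Then $\iota_y$ is a Lagrangian embedding. For $t\ge1$ it equals $\Upsilon_i\Gamma(w+u^0+u)$.

### Step 2. Moving the Kähler form and the singular points

For $p=(\hat\omega,\hat x)$ near $(\omega,x)$, where $x=(x_1,\dots,x_n)$, we construct a diffeomorphism $\Psi_p=\Psi'\circ\Psi''$ of $M$ such that
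$$\Psi_p^*\hat\omega=\omega,\qquad \Psi_p(x_i)=\hat x_i,\qquad d\Psi_p\circ\upsilon_i\ \text{ is adapted to }\hat\omega .$$

Write $\hat\omega=\omega+dd^c\varphi$. Let $\Psi'$ be the time-one Moser flow of the fields $V_\tau$ defined by $V_\tau\lrcorner(\omega+\tau dd^c\varphi)=-d^c\varphi$.

Choose $\hat\omega$-adapted frames at $\hat x_i$ that depend smoothly on $(\hat x_i,\hat\omega|_{\hat x_i})$ and equal $\upsilon_i$ at the base point. Pull them back by $\Psi'$. In the chart $\Upsilon_i$, the result is the image of the standard frame under an affine symplectic map near the identity. That map is the time-one flow of a unique small Hamiltonian of degree at most two with no constant term. Multiply these Hamiltonians by fixed cut-off functions supported close to the $x_i$, and let $\Psi''$ be the time-one flow of their sum.

The map $p\mapsto\Psi_p$ is smooth in the sense of §1.2, and $\Psi_{(\omega,x)}=\mathrm{id}$. If $\hat x=x$ and $\varphi$ vanishes near the $x_i$, then $\Psi''=\mathrm{id}$.

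### Step 3. The equation

Put $F(p,y)=\iota_y^*\Psi_p^*\operatorname{Im}\Omega$. The closure of each component of $X'$ is a cycle. By homotopy invariance, $F$ has integral zero over each component.

Let $\mathcal T_\gamma$ be the space of forms $f\operatorname{vol}_X$, with $f\in H'_\gamma(X')$, that have integral zero over each component. Let $\pi$ be the projection onto $\mathcal T_\gamma$ that subtracts multiples of fixed smooth compactly supported forms.

We have $\Upsilon_i^*\Psi_p^*\Omega|_0=c_i(p)\Omega_0$ with $c_i(p)>0$. Define
$$G(p,y)=\pi\Big(F(p,y)-\sum_i\zeta\,c_i(p)N(w_i)\operatorname{vol}_{C_i}\Big).$$
**If $w\in\mathcal W$, then $G=F$.**

The subtracted term makes $G$ decay for every $w\in B$. Indeed, by (2.2), for large $t$ the coefficient of $\operatorname{vol}_{C_i}$ in $G$ is
$$c_i(p)\int_0^1DN\big(w+\tau(u^0+u)\big)(u^0+u)\,d\tau+e^{-t}a_p\big(\sigma,e^{-t},j^2(w+u^0+u)\big).$$
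Every term of every derivative of this expression contains a factor $u^0+u$, a factor $e^{-t}$, or a variation of $u$. So (2.1) shows that $G$ is smooth with values in $\mathcal T_\delta$. It also gives the following estimate.

**(W)** Let $\gamma_1,\dots,\gamma_j\ge0$ have sum $\gamma\le\delta/2$. Measure the $a$-th argument of $D^jG$ in $H_{\delta-\gamma_a}$ if it is a variation of $u$, and in $H_{-\gamma_a}$ if it is a variation of $w$. Then $D^jG$ is bounded into $\mathcal T_{\delta-\gamma}$, uniformly near the base point. It depends continuously on $(p,y)$ in the corresponding operator norm.

### Step 4. The linearisation

For a special Lagrangian embedding $\iota$ and a vector field $V$ along it,
$$\iota^*(V\lrcorner\operatorname{Im}\Omega)=\pm\psi^m*\iota^*(V\lrcorner\omega), \tag{3.1}$$
with a universal sign [J2, proof of Prop. 2.10]. So the derivative of $G$ in $(\hat x,\kappa,u)$ at the base point is
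$$D(\dot x,\kappa,u)=P(h_{\dot x}+\kappa+r^2u),\qquad Pf=\pm d(\psi^m*df).$$
Here $h_{\dot x}$ is the restriction of a smooth function on $M$ that depends linearly on $\dot x$. This function vanishes at $x_i$ and has differential $\pm\dot x_i\lrcorner\omega$ there.

**Lemma 3.1.**

(a) *If $u\in H_{-\delta}(X')$ and $D(\dot x,\kappa,u)=0$, then $(\dot x,\kappa,u)=0$.*

(b) *For $0<\gamma\le\delta$, the map $D:\bigoplus T_{x_i}M\times K\times H_\gamma(X')\to\mathcal T_\gamma$ is Fredholm. Its cokernel has dimension $\sum\operatorname{ind}(C_i)+\dim E$.*

*Proof.* (a) The function $f=h_{\dot x}+\kappa+r^2u$ and its gradient are bounded. Integrating $fPf$ by parts produces boundary terms $O(r^{m-1})$, so $df=0$. The limits of $f$ along the ends are the values of $\kappa$. By the choice of $K$, we get $\kappa=0$ and $f=0$.

Thus $h_{\dot x}=o(r)$ on $X$, so the linear function $\dot x_i\lrcorner\omega$ vanishes on the tangent cone. By [J2, Prop. 3.5(a)], $\dot x_i=0$. Hence $u=0$.

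(b) On the ends, the coefficients of $u\mapsto P(r^2u)/\operatorname{vol}_X$ converge to those of a nonzero constant multiple of $L$. By [LM], this operator is Fredholm from $H_\gamma(X')$ to $H'_\gamma(X')$.

Its index is unchanged when we deform the ends to exact cones and $\psi$ to a constant. By the standard index formula [LM], [J2, Thm 4.4], the index is $-\sum N_i$. Here $N_i$ is the number of eigenvalues of $\Delta_{\Sigma_i}$ in $[0,2m]$. So $D$ has index
$$-\sum N_i+b^0(X')+\dim K+2mn=-\sum\operatorname{ind}(C_i)-\dim E .$$
It is injective by (a). ∎

By density, we can choose a complement $\tilde O$ to the image of $D$ in $\mathcal T_{\delta/2}$ consisting of smooth compactly supported forms. By Lemma 3.1(b), it is also a complement at every weight in $[\delta/2,\delta]$.

Apply the implicit function theorem at weight $\delta$ to the equation
$$G(p,y)-o=0,\qquad o\in\tilde O. \tag{3.2}$$
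Near the base point, it determines $q=(\hat x,\kappa,u,o)$ as a smooth function of $(\hat\omega,\beta,w)\in\mathcal K\times I\times B$. Write $\Lambda(\hat\omega,\beta,w)=o$.

**Lemma 3.2.** *For some finite-dimensional $S\subset C^\infty(M)$, the derivative $\partial_\varphi\Lambda:S\to\tilde O$ is onto near the base point.*

*Proof.* This is the argument of [J2, Thm 9.1]. Each $o\in\tilde O$ has compact support and integral zero on every component. So $o=d(\psi^m*a)$ for a compactly supported 1-form $a$.

Since $J(TX')$ is the normal bundle, we can choose $\varphi$ vanishing on $X$ and near the $x_i$, with $d^c\varphi|_{X'}=a$. By Step 2 and (3.1), the derivative of $G$ in the direction $\varphi$ is $\pm o$. So the derivative of $\Lambda$ is $\pm o$. Do this for a basis of $\tilde O$. ∎

### Step 5. The chart

**Proposition 3.3.** *Let $\mathcal Z$ be the set of $(\hat\omega,\beta,w)$ in a small open neighbourhood of the base point with $w\in\mathcal W$ and $\Lambda=0$. The map*
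$$\Xi(\hat\omega,\beta,w)=\big(\hat\omega,\ \overline{\Psi_p\iota_y(X')}\big)$$
*is a homeomorphism from $\mathcal Z$ onto an open neighbourhood of $(\omega,X)$ in $\mathcal U$.*

*Proof.* On $\mathcal Z$ we have $F=0$. So $\Psi_p\iota_y(X')$ is special Lagrangian, and it is smooth by elliptic regularity. Its tangent cone at $\hat x_i$ is that of $\Gamma(w_i)$, which is regular and has the density of $C_i$. Thus $\Xi$ maps continuously into $\mathcal U$.

The image point determines $p$, and then the 1-form $\alpha(y)$. The cohomology class of $\alpha(y)$ is $\beta$. Its restriction to the ends determines $w$ modulo $H_\delta$, and so determines $w$ by Lemma 2.3(a). Hence $\Xi$ is injective.

Now suppose $(\omega_j,X_j)\to\Xi(\hat\omega,\beta,w)$ in $\mathcal U$. Let $p_j\to p$ record $\omega_j$ and the singular points of $X_j$. The cycles $\Psi_{p_j}^{-1}X_j$ are $\omega$-Lagrangian, singular at the $x_i$, and stationary for smoothly converging metrics.

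By Allard's theorem and Lemma 2.1(b), for large $j$ they are graphs under $\mathcal L_X$ of closed 1-forms $\alpha_j$. These converge to $\alpha(y)$ smoothly on compact sets. On the ends,
$$\alpha_j=d(r^2(v_j-v^0)),\qquad \alpha(y)=d(r^2(v-v^0)),\qquad v_j\to v\ \text{ in }B .$$
By (2.2) and the special Lagrangian equation, $N(v_j)\to N(v)$ in $H'_\delta$. Since $v-w\in H_\delta$, Lemma 2.3(b) gives $w_j\to w$ in $\mathcal W$ with $v_j-w_j\to v-w$ in $H_\delta$.

The form $\alpha_j$ is exact on the ends. So $\alpha_j=\beta_j+df_j$ with $\beta_j\in I$ and $\beta_j\to\beta$. Normalise $f_j$ so that on the ends it equals $\kappa_j+r^2(v_j-v^0)$ with $\kappa_j\in K$. Then $\kappa_j\to\kappa$, and
$$u_j:=r^{-2}(f_j-\kappa_j)-\zeta(w_j-w^0)\to u\quad\text{in }H_\delta(X').$$

Thus $\alpha_j=\alpha(y_j)$ with $y_j\to y$ and $G(p_j,y_j)=0$. By uniqueness in the implicit function theorem, $(\omega_j,X_j)=\Xi(\omega_j,\beta_j,w_j)$ for large $j$. So the image of $\Xi$ is open and its inverse is continuous. ∎

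Every loop in $X'$ can be moved into the core, where $\Psi''$ is the identity. So for fixed $\hat\omega$, the flux between two points of the chart is the difference of the classes $[\alpha(y)]=\beta$. This holds up to a constant factor from sign conventions and rescaling, which we absorb into the identification of $I$ with $I(X)$.

### Step 6. Reduction to finite dimensions

Let $\eta=\delta/(2k+2)$. The $q$-derivative of (3.2) at the base point is invertible at each weight $\delta-j\eta$, for $0\le j\le k+1$. By (W), it stays invertible at these weights, with uniform bounds, when $(\hat\omega,\beta)$ is near $(\omega,0)$ and $\|w-w^0\|_B<\rho$ for some small $\rho$.

Apply Lemma 2.4 on each end with this $\rho$. Put
$$q_T(\hat\omega,\beta,e)=q(\hat\omega,\beta,w_T(e)),\qquad \Lambda_T(\hat\omega,\beta,e)=\Lambda(\hat\omega,\beta,w_T(e)).$$

We claim that for $j\le k+1$, the $j$-th derivatives of $q_T$ in $(\varphi,\beta,e)$ are bounded at weight $\delta-j\eta$. The bound is uniform in $T$ and locally uniform in the other variables.

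To see this, differentiate (3.2) $j$ times. One term is the $q$-derivative applied to $D^jq_T$. Each other term is a derivative of $G$ applied to finite-dimensional vectors, lower derivatives $D^aq_T$, and derivatives $D^{a'}w_T$. Their orders total at most $j$. By induction, Lemma 2.4(ii) and (W), these terms are bounded in $\mathcal T_{\delta-j\eta}$. This proves the claim.

Similarly, differentiating (3.2) once in $w$ and integrating along a segment in the $\rho$-ball gives
$$|\Lambda(\hat\omega,\beta,w)-\Lambda(\hat\omega,\beta,w')|\le c\,\|w-w'\|_{-\eta}.$$
By Lemma 2.4(iii), the maps $\Lambda_T$ converge uniformly. By the claim and interpolation, they converge locally in $C^k$ to a $C^k$ map $\Lambda_\infty$. For $e\in W$ near $e^0$,
$$\Lambda_\infty(\hat\omega,\beta,e)=\Lambda(\hat\omega,\beta,\operatorname{ev}^{-1}e).$$
By Lemma 2.3(c) and Proposition 3.3, $\mathcal U$ is locally homeomorphic to $\{\Lambda_\infty=0,\ e\in W\}$.

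**The derivative $\partial_e\Lambda_\infty$ at the base point is injective.** Suppose it annihilates $\dot e$, and let $\dot w$ be as in Lemma 2.4(iv). By (W), the derivatives $\partial_eq_T(\dot e)$ converge at weight $\delta-\eta$. Their limit has the form $(\dot x,\dot\kappa,\dot u,0)$. Passing to the limit in the linearisation of (3.2), and using $DN(w^0)\dot w=0$, we get
$$D(\dot x,\dot\kappa,\dot u+\zeta\dot w)=0 .$$
By Lemma 3.1(a), $\zeta\dot w=-\dot u$, so $\dot w\in H_{\delta/2}$. But $(DN(w^0),b)$ is injective on $H_{\delta/2}$, by the choice of $\varepsilon$. Hence $\dot w=0$ and $\dot e=0$.

Split $\tilde O=O\oplus\operatorname{im}\partial_e\Lambda_\infty$. By Lemma 3.1(b), $\dim O=\sum\operatorname{ind}(C_i)$. By the implicit function theorem, the second component of $\Lambda_\infty$ vanishes exactly on a $C^k$ graph $e=g(\hat\omega,\beta)$. Let $\Phi(\hat\omega,\beta)$ be the first component of $\Lambda_\infty$ on this graph. This proves (a).

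Since $w_T(e^0)=w^0$, we have $\partial_\varphi\Lambda_\infty=\partial_\varphi\Lambda$ at the base point. Its two components are $\partial_\varphi\Phi$ and $-\partial_e\Lambda_\infty\circ\partial_\varphi g$. So Lemma 3.2 gives (b), after shrinking $\mathcal V\times U$.

For (c), integrability gives a smooth family $c(e)$ of $t$-independent model ends with $\operatorname{ev}c(e)=e$, for all small $e\in E$. Thus $W$ is a neighbourhood of $0$. For small $R$ in Step 1, Lemma 2.3(c) gives $w^0=c(e^0)$. Since $w^0$ decays, $w^0=0$. Now use the smooth map $c$ in place of every $w_T$. This completes the proof of Theorem A. ∎

## 4. Generic Kähler forms

The following lemma lets us work directly with smooth Kähler forms. It uses only the finite-dimensional Sard theorem.

**Lemma 4.1.** *Let $\mathcal V\subset\mathcal K$ be open, and let $\mathcal N$ be a second countable finite-dimensional manifold. Let $f:\mathcal V\times\mathcal N\to\mathbb R^s$ be $C^k$, with $k>\max(0,\dim\mathcal N-s)$. Suppose that $\partial_\varphi f:S\to\mathbb R^s$ is onto everywhere, for some finite-dimensional $S$. Then the set of $\hat\omega\in\mathcal V$ for which $0$ is not a regular value of $f(\hat\omega,\cdot)$ is meagre in $\mathcal K$.*

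*Proof.* Let $\mathcal N_0\subset\mathcal N$ be compact. The set of $\hat\omega$ for which $f(\hat\omega,\cdot)$ has a non-regular zero in $\mathcal N_0$ is closed in $\mathcal V$.

It also has empty interior. For any $\hat\omega$, the zeros of $(\varphi,z)\mapsto f(\hat\omega+dd^c\varphi,z)$ form a $C^k$ manifold. By Sard's theorem, its projection to $S$ has regular values $\varphi$ arbitrarily near $0$. For these $\varphi$, zero is a regular value of $f(\hat\omega+dd^c\varphi,\cdot)$.

Now exhaust $\mathcal N$ by countably many compact sets. ∎

### Proof of Theorem C

Fix integers $d$ and $k>\max(0,d)$, and let $\mathcal U_d=\{(\omega,X)\in\mathcal U:d(X)=d\}$. As $\mathcal U$ is second countable, $\mathcal U_d$ is covered by countably many $C^k$ charts from Theorem A centred at points of $\mathcal U_d$. Likewise, the subset of $\mathcal U_d$ where all cones are integrable is covered by countably many charts as in Theorem A(c), centred in that subset.

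By Theorem A(b), Lemma 4.1 applies to the map $\Phi$ of each chart. Discard the resulting meagre sets, for all these charts and all $d,k$.

Let $\omega$ be a remaining form, and let $X\in\mathcal M(\omega)$ with $d(X)=d$. For each $k>\max(0,d)$, the point $(\omega,X)$ lies in one of the chosen $C^k$ charts, with $\dim U-\dim O=d$. In that chart, $\Phi(\omega,\cdot)^{-1}(0)$ is a nonempty $C^k$ submanifold of dimension $d$. So $d\ge0$, and parts (b) and (c) follow from Theorem A(a) and A(c).

Finally, the map $H^1_c(X')\to H^1(X')$ factors through $H^1(X)$, so $\dim I(X)\le b^1(X)$. ∎

### Proof of Theorem B

Let $\mathcal U^{\rm con}\subset\mathcal U$ consist of the pairs $(\omega,X)$ such that $X$ has conical singularities with cones $C_1,\dots,C_n$, in Joyce's sense. By [J2, Thm 4.10], each such $X$ converges to its cones at rate $2+2\delta$, with all derivatives. So in the chart of Proposition 3.3 centred at a point of $\mathcal U^{\rm con}$, we have $v^0\in H_\delta$ and $w^0=0$.

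Let $\mathcal R\subset\mathcal W$ be the set of small $t$-independent $w$ such that each $\Gamma(w_i)$ is an $SU(m)$-rotate of $C_i$. This is a finite-dimensional smooth submanifold of $B$, locally diffeomorphic to $\prod SU(m)/G_{C_i}$.

Suppose $\Xi(\hat\omega,\beta,w)\in\mathcal U^{\rm con}$. The orbits of the $C_i$ are compact, and any two are equal or disjoint. So if the chart is small, the $i$-th cone is a small rotate of $C_i$. The potential of the end differs from that of this cone by an element of $H_\delta$. By Lemma 2.3(a), $w\in\mathcal R$.

Cover $\mathcal U^{\rm con}$ by countably many such charts. In each, apply Lemmas 3.2 and 4.1 to $\Lambda$, with $\mathcal N$ a neighbourhood of $0$ in $I\times\mathcal R$. Discard the resulting meagre sets. Theorem B then follows from the next proposition and [J2, Cor. 6.13].

**Proposition 4.2.** *Let $(\hat\omega,\hat X)=\Xi(\hat\omega,\beta,w)\in\mathcal U^{\rm con}$. If $\Lambda(\hat\omega,\cdot)|_{I\times\mathcal R}$ is a submersion at $(\beta,w)$, then $\hat X$ is transverse in the sense of [J2, Def. 6.12].*

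*Proof.* In this proof, $\psi$, $*$ and Hamiltonian vector fields $V_h$ refer to $\hat\omega$.

Let $\mathfrak h_i$ be the space of smooth germs $h$ at $\hat x_i$ whose Hamiltonian flow is tangent to the bundle of adapted frames at $\hat x_i$. Equivalently, $(\mathcal L_{V_h}\Omega)|_{\hat x_i}\in\mathbb R\,\Omega|_{\hat x_i}$. The 2-jets of these germs, modulo constants, correspond bijectively to the tangent vectors of that bundle at a given frame over $\hat x_i$.

*Claim.* For each smooth compactly supported 1-form $a$ on $\hat X'$, there is a smooth closed 1-form $\alpha$ with $d(\psi^m*\alpha)=d(\psi^m*a)$, such that near each $\hat x_i$
$$\alpha=d(h_i|_{\hat X}+f_i),\qquad h_i\in\mathfrak h_i,\qquad |\nabla^jf_i|=O(r^{2+\delta-j})\ \text{ for all }j. \tag{4.1}$$

Choose $\varphi$ vanishing near the $\hat x_i$ with $d^c\varphi|_{\hat X'}=a$, and put $\omega_\tau=\hat\omega+\tau dd^c\varphi$. By hypothesis, there is a smooth path $(\beta_\tau,w_\tau)$ in $I\times\mathcal R$ through $(\beta,w)$ with $\Lambda(\omega_\tau,\beta_\tau,w_\tau)=0$. It gives embeddings $\Psi_{p_\tau}\iota_{y_\tau}$ that are special Lagrangian for $\omega_\tau$.

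Let $V$ be their velocity at $\tau=0$, and put $\alpha'=(V\lrcorner\hat\omega)|_{\hat X'}$. Differentiating the two special Lagrangian equations and using (3.1) gives
$$d\alpha'+da=0,\qquad d(\psi^m*\alpha')=0 .$$
So $\alpha=\alpha'+a$ is closed and satisfies the required equation. It is smooth by ellipticity.

Near $\hat x_i$ the embeddings have the form $\Upsilon^\tau\circ\Gamma(v_\tau)$, where
$$\Upsilon^\tau=\Psi_{p_\tau}\Upsilon_i,\qquad v_\tau=w_\tau+u^0+u_\tau .$$
Since $\omega_\tau=\hat\omega$ there, the $\Upsilon^\tau$ are Darboux charts for $\hat\omega$ near $0$, with adapted derivative at $0$. Their velocity is therefore $V_h$ for some $h\in\mathfrak h_i$.

The velocity of $\Gamma(v_\tau)$ contributes $\pm d(r^2\dot w+r^2\dot u)$ to $\alpha$, with $\dot u\in H_\delta$. As $w_\tau\in\mathcal R$, there is a quadratic $\mathfrak{su}(m)$ moment map $\mu$ with
$$r^2\dot w=\mu\circ\Gamma(w)=\mu\circ\Gamma(v_0)+O(r^{2+\delta}).$$
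Also $\mu\circ(\Upsilon^0)^{-1}\in\mathfrak h_i$. This proves (4.1) for $j=0$.

By (3.1), near $\hat x_i$ we have
$$d(\psi^m*df_i)=\pm(\mathcal L_{V_{h_i}}\operatorname{Im}\Omega)|_{\hat X'}.$$
Since $h_i\in\mathfrak h_i$ and $\operatorname{Im}\Omega|_{\hat X'}=0$, the $j$-th derivative of the right side is $O(r^{1-j})$. Scaled interior Schauder estimates give (4.1) for all $j$. This proves the claim.

Now use Joyce's construction at $\hat X$, with rates $\mu_i\in(2,2+\delta)$. In his notation, the linearised operator [J2, Prop. 6.5] is
$$dF(y,\beta,f)=-d^*\big(\psi^m(\beta+df-d\chi(y))\big).$$
Here $\beta$ ranges over representatives of $H^1_c(\hat X')$, and $f\in L^p_{k,\boldsymbol\mu}(\hat X')$. Near $\hat x_i$, the form $d\chi(y)$ is the differential of the restriction of an element of $\mathfrak h_i$. As $y$ varies, the 2-jets of these elements modulo constants fill out a complement to the moment maps of $\operatorname{Lie}(G_{C_i})$, independently for each $i$.

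Those moment maps vanish on the cone. So their restrictions to $\hat X$ satisfy the estimates for $f_i$ in (4.1). The same is true of germs vanishing to third order.

Hence, for $\alpha$ as in the claim, we can choose $y$ so that near each $\hat x_i$ the form $\alpha+d\chi(y)$ is the differential of a function satisfying those estimates. Cutting off these functions and subtracting their differentials leaves a compactly supported closed form. So $\alpha=\beta+df-d\chi(y)$ for some $(y,\beta,f)$ in Joyce's domain.

The image of $dF$ therefore contains $d^*(\psi^ma)$ for every compactly supported $a$. So it contains Joyce's obstruction space, which consists of compactly supported functions of integral zero. By [J2, Def. 6.8], that space and the image of $dF$ together span the target. Thus $dF$ is onto.

Joyce's Kuranishi map is the Lyapunov–Schmidt reduction of his $F$, so its derivative at $0$ is also onto. That is, $\hat X$ is transverse. ∎
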